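\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Floquet theory on flat tori]{Floquet theory for the heat
equation on arbitrary flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Floquet solutions of $\partial _tu=\Delta u+V(t,x)u$
are complete on every flat torus, in every dimension, when $V$ is
periodic in $t$ and Gevrey regular in $x$. The potential may be large
and complex, and no arithmetic condition is put on the lattice. Every
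solution has a convergent Floquet expansion, and the real parts of the
Floquet exponents equal the Laplace eigenvalues up to a power of a
logarithm.

In dimensions up to three we obtain completeness for all continuous
potentials, on every flat torus and every rectangular box. An example
with an analytic potential in dimension four shows that periodicity in
time cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

A solution of a linear evolution equation with $1$-periodic
coefficients is called a \emph{Floquet solution}, with \emph{exponent}
$\lambda$, if it has the form
\begin{equation}\label{Eq:Floquet}
u(t)=e^{-\lambda t}\big (p_0(t)+tp_1(t)+\cdots +t^Jp_J(t)\big ),
\qquad p_j(t+1)=p_j(t).
\end{equation}
These solutions are \emph{complete} if their initial values span a dense
subspace. For systems of ordinary differential equations this is always
the case, by Floquet's theorem. For the free heat equation on a torus,
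the functions $e^{-|k|^2t+ik\cdot x}$ form a complete family.

The question becomes much harder for the equation
\begin{equation}\label{Eq:Heat}
\partial _tu=\Delta u+V(t,x)u,\qquad V(t+1,x)=V(t,x),
\end{equation}
on a bounded domain or a closed manifold. The operator $U$ which takes
$u(0)$ to $u(1)$ is compact but not normal, so it could have few
eigenvalues or none. Completeness fails exactly when the adjoint
equation has a non-zero solution which decays \emph{superexponentially},
that is, faster than $e^{-\gamma t}$ for every $\gamma$. The problem is
motivated by the stability theory of periodic flows. Kuchment records it
as open in \cite[Section 9]{Ku2}, and singles out \eqref{Eq:Heat} as the
basic case.

Positive results are known in one space dimension \cite{CLM}, and under
smallness or spectral gap conditions (see \cite{Mi} and
\cite[Chapter 5]{Ku1}). For smooth potentials, the spatial averaging
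method of Mallet-Paret and Sell \cite{MS} gives infinitely many
exponential dichotomies, and hence completeness, on rectangles and on the
three-dimensional cube. That method depends on the arithmetic of the
spectrum, and it breaks down in dimension four \cite{MSS}.

In the other direction, there may be no Floquet solutions at all if $V$
is replaced by a periodic family of bounded operators \cite{Ku1,EKZ}, or
if one considers systems with first order terms \cite{KZ}. For bounded
potentials which are not periodic in time, Meshkov \cite{Me} constructed
solutions which decay like $e^{-ct^2}$ (see also \cite{KX}).

We solve the problem on all flat tori for Gevrey potentials. Let $X$ be
a flat torus and $\T =\R /\Z$. Any period can be scaled to $1$, since $X$
is arbitrary. Let $U(t)$ be the operator $u(0)\mapsto u(t)$ on $L^2(X)$,
and let $U=U(1)$. We list the non-zero eigenvalues of $U$ as
$e^{-\lambda _j}$, with algebraic multiplicities and with
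$\re \lambda _1\le \re \lambda _2\le \cdots$. The eigenvalues of
$-\Delta$ are denoted by $\nu _1\le \nu _2\le \cdots$.

\begin{thm}\label{Thm:Main}
Let $X$ be a flat torus of dimension $d\ge 1$, let $s\ge 1$, and let
$V\in L^\infty (\T \times X)$ be complex-valued and satisfy
\begin{equation}\label{Eq:Gevrey}
\nm {\partial _x^\alpha V}_{L^\infty (\T \times X)}\le
Ch^{|\alpha |}\alpha !^s,\qquad \alpha \in \mathbf N^d,
\end{equation}
for some $C,h>0$. Then the following hold, with $\beta >0$ depending
only on $d$ and $s$:
\begin{enumerate}
\item the Floquet solutions of \eqref{Eq:Heat} are complete in $L^2(X)$,
and no non-zero solution decays superexponentially;

\item for every large integer $n$ there is a $\gamma _n\in [n,n+1]$ such
that
$$
\nm {U(t)(I-P_n)}\le e^{(\log n)^\beta}e^{-\gamma _nt},\qquad t\ge 0,
$$
where $P_n$ is the Riesz projection of $U$ for the eigenvalues with
$\re \lambda _j<\gamma _n$;

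\item there are infinitely many $\lambda _j$, and
$\re \lambda _j=\nu _j+O((\log j)^\beta )$ as $j\to \infty$.
\end{enumerate}
\end{thm}

The function $U(t)P_nf$ is a finite sum of Floquet solutions. Hence (2)
gives a Floquet expansion of each solution which converges for all $t>0$.
By (3), the exponents obey Weyl's law.

In low dimensions we can remove the Gevrey condition from (1).

\begin{thm}\label{Thm:Three}
Let $d\le 3$. Let $X$ be a flat torus, or a closed rectangular box with
arbitrary side lengths and with Dirichlet or Neumann conditions. Let $V$
be continuous on $\T \times X$. Then the Floquet solutions of
\eqref{Eq:Heat} are complete in $L^2(X)$, and no non-zero solution decays
superexponentially.
\end{thm}

Unlike the spectral gap and spatial averaging arguments, the proof of
Theorem \ref{Thm:Main} must use periodicity in time: without it, (1) is
false even for analytic potentials (Proposition \ref{Prop:Example}). We
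do not settle the problem for general domains or manifolds. Nor do we
know whether $C^\infty$ regularity suffices on all flat tori when
$d\ge 4$.

The main difficulty is that, for a general lattice, the eigenvalues
$\nu _j$ may become dense at high energy. Small divisors then appear in
the inverse of $\partial _t-\Delta -V-\lambda$. For $\re \lambda$ near a
large number $E$ we handle them in three steps:
\begin{enumerate}
\item around each resonant frequency, one of $d+1$ scales, all powers of
$\log E$, exhibits a small resonant cluster surrounded by a much wider
region without resonances;

\item Jensen's formula bounds the inverse on this region in terms of the
size of the cluster, provided $\lambda$ avoids a small set;

\item the weights $e^{c|k|^{1/s}}$ show that the coupling across the
region is small enough to compensate for this bound.
\end{enumerate}
Several ingredients have earlier sources. Clustering of lattice points
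near spheres, and Schur complements combined with Cartan-type estimates,
are tools from Bourgain's work on quasi-periodic solutions \cite{Bo}. See
\cite{BM} for clusters in arbitrary lattices, and \cite{Pa} for resonant
lattice subspaces. The proof of Theorem \ref{Thm:Three} uses the nested
localisation of Lindner and Seidel \cite{LS}, and ends with a growth
argument in the spirit of Keldysh's completeness theorem
\cite[Chapter V]{GK}.

Section \ref{sec1} collects general facts on the operator $U$. Steps (1)
and (2) are carried out in Section \ref{sec2}. Section \ref{sec3}
contains step (3) and the proof of Theorem \ref{Thm:Main}. Theorem
\ref{Thm:Three} is proved in Section \ref{sec4}, and the non-periodic
example is given in Section \ref{sec5}. A lemma from function theory is
proved in the appendix.

\section{Preliminaries}\label{sec1}

In this section we fix the notation and relate $U$ to an operator on
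$\T \times X$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent
of the parameters that vary, and we put $b=\nm V_{L^\infty}$.

\subsection{Fourier series}
We give $X$ total mass one. Let $\Lambda \subseteq \R ^d$ be the lattice
for which $e^{ik\cdot x}$, $k\in \Lambda$, is an orthonormal basis of
$L^2(X)$. We expand $w\in L^2(\T \times X)$ as
$$
w(t,x)=\sum _{k\in \Lambda}w_k(t)e^{ik\cdot x}.
$$
The \emph{frequency set} of $w$ consists of all $k$ with $w_k\ne 0$, and
$w_Q$ denotes the part of the sum with $k\in Q$. Unmarked norms of
functions are $L^2$ norms.

Let $v(m)=\nm {V_m}_{L^\infty (\T )}$. If \eqref{Eq:Gevrey} holds, then
integration by parts gives $v(m)\lesssim e^{-2c|m|^{1/s}}$ for some
$c>0$. Hence
\begin{equation}\label{Eq:B}
B=1+\sum _{m\in \Lambda}v(m)e^{c|m|^{1/s}}<\infty ,
\qquad \text{and}\qquad b\le B.
\end{equation}

\subsection{The monodromy operator}
Let $V\in L^\infty (\T \times X)$. For each $f\in L^2(X)$, equation
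\eqref{Eq:Heat} has a unique mild solution $u(t)=U(t)f$. It belongs to
$L^2_{loc}(H^2)\cap H^1_{loc}(L^2)$ for $t>0$, and up to $t=0$ if
$f\in H^1$. The operator $U$ is compact, and $U(t+1)=U(t)U$. The
generalised eigenvectors of $U$ for the eigenvalue $e^{-\lambda}$ are the
initial values of the solutions \eqref{Eq:Floquet}. The adjoint $U^*$ is
the corresponding operator for the potential
$V^*(t,x)=\overline{V(-t,x)}$. These facts, and the next lemma, also hold
on boxes.

\begin{lemma}\label{Lemma:Dual}
The solution $U(t)f$ decays superexponentially if and only if $Pf=0$ for
every Riesz projection $P$ of $U$ at a non-zero eigenvalue. The Floquet
solutions for $V$ are complete if and only if no non-zero solution for
$V^*$ decays superexponentially.
\end{lemma}

\begin{proof}
Superexponential decay means that $\nm {U^jf}^{1/j}\to 0$. If $P$ belongs
to $\mu \ne 0$ and $Pf\ne 0$, then $\nm {PU^jf}^{1/j}\to |\mu |$, which
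excludes such decay. If every $Pf$ vanishes, then $f$ lies in invariant
subspaces on which $U$ has arbitrarily small spectral radius. This proves
the first claim. The second follows, since $f$ is orthogonal to the range
of $P$ exactly when $P^*f=0$.
\end{proof}

Let $s_1(U)\ge s_2(U)\ge \cdots$ be the singular values of $U$. The next
proof uses the classical Dirichlet quotient (cf. \cite{AN}).

\begin{lemma}\label{Lemma:Singular}
The operator $U$ is injective, and $|\log s_j(U)+\nu _j|\le b+b^2/2$ for
all $j$.
\end{lemma}

\begin{proof}
Let $u$ be a solution and put $q=\nm {\nabla u}^2/\nm u^2$ where
$u(t)\ne 0$. Then
\begin{gather*}
\Big |\frac d{dt}\log \nm u+q\Big |\le b,
\\
q'=\frac{-2\nm {(\Delta +q)u}^2-2\re ((\Delta +q)u,Vu)}{\nm u^2}
\le \frac {b^2}2 .
\end{gather*}
Hence a solution with $u(0)\ne 0$ never vanishes.

If $u(0)$ lies in the span of the first $j$ eigenfunctions of $-\Delta$,
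then $q\le \nu _j+b^2/2$ on $[0,1]$. This gives the lower bound for
$s_j(U)$. For the upper bound, take a $j$-dimensional subspace on which
$\nm {Uf}\ge s_j(U)\nm f$. It contains an $f\ne 0$ such that $Uf$ is
orthogonal to the first $j-1$ eigenfunctions. For this solution
$q(1)\ge \nu _j$, so $q\ge \nu _j-b^2/2$ on $(0,1]$. Therefore
$\nm {Uf}\le e^{-\nu _j+b+b^2/2}\nm f$.
\end{proof}

\subsection{The Floquet operator}
The operator $L_0=\partial _t-\Delta$ on $L^2(\T \times X)$ is diagonal
in the basis $e^{2\pi int+ik\cdot x}$, with eigenvalues $2\pi in+|k|^2$.
It has compact resolvent. We put
$$
L(\lambda )=L_0-V-\lambda ,
$$
with the domain of $L_0$. This operator is Fredholm of index zero, so it
is invertible whenever it is injective. For $Q\subseteq \Lambda$, let
$L_Q(\lambda )$ be its compression to functions with frequency set in
$Q$. A bound on an inverse will always include the claim that the inverse
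exists.

\begin{lemma}\label{Lemma:Transfer}
Let $0<\delta \le 1$. Suppose that $L(\lambda )$ is invertible and that
$\lambda$ has distance at least $\delta$ from the spectrum of $L_0$. Then
$I-e^\lambda U$ is invertible, and
$$
\nm {e^{\lambda t}U(t)(I-e^\lambda U)^{-1}}\le
C\delta ^{-2}(1+\nm {L(\lambda )^{-1}}),\qquad 0\le t\le 1,
$$
where $C$ depends only on $b$.
\end{lemma}

\begin{proof}
For $0\le t\le 1$, let
$G(t)=e^{t(\lambda +\Delta )}(I-e^{\lambda +\Delta})^{-1}$. Its
eigenvalues are $e^{t\zeta}/(1-e^\zeta )$ with
$\dist (\zeta ,2\pi i\Z )\ge \delta$. Hence
$\nm {G(t)}\lesssim \delta ^{-1}$. Since $G(0)-G(1)=I$, the inverse of
$L_0-\lambda$ is convolution on $\T$ with $G$.

Given $f\in L^2(X)$, let $w^0(t)=G(t)f$, $w^1=L(\lambda )^{-1}(Vw^0)$ and
$w=w^0+w^1$. Then $(L_0-\lambda )w^1=Vw$. So $w^1$ is continuous and
periodic in $t$, and
$$
\sup _t\nm {w^1(t)}\lesssim \delta ^{-1}\nm {Vw}\lesssim
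\delta ^{-2}(1+\nm {L(\lambda )^{-1}})\nm f.
$$
On $[0,1]$ the function $e^{-\lambda t}w$ solves \eqref{Eq:Heat}, and
$w(0)-w(1)=f$. Thus $w(t)=e^{\lambda t}U(t)w(0)$ and
$(I-e^\lambda U)w(0)=f$. It follows that $I-e^\lambda U$ is onto. It is
then invertible because $U$ is compact, and the estimate follows from the
bounds for $w^0$ and $w^1$.
\end{proof}

\section{Resonant clusters and local inverses}\label{sec2}

In this section we isolate the resonant frequencies near a given one, and
invert $L_Q(\lambda )$ on a ball $Q$ around them. Only the boundedness of
$V$ is used.

Let $E\in \R$, $\ell \ge 1$ and $k_0\in \Lambda$ satisfy
$\big ||k_0|^2-E\big |\le \ell$. We denote by $A(\ell )=A(\ell ;k_0,E)$
the affine hull of the set
\begin{equation}\label{Eq:Cluster}
\big \{ k\in \Lambda \, ;\ |k-k_0|\le \ell ,\
\big ||k|^2-E\big |\le \ell \big \} .
\end{equation}

\begin{lemma}\label{Lemma:Geometry}
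There is a constant $C_0\ge 1$, depending only on $\Lambda$, such that
the following hold:
\begin{enumerate}
\item the orthogonal projection $p$ of $k_0$ onto the linear space
$A(\ell )-k_0$ satisfies $|p|\le C_0\ell ^{d+1}$, and
\begin{equation}\label{Eq:Paraboloid}
|k|^2=|k_0|^2-|p|^2+|k-k_0+p|^2,\qquad k\in A(\ell );
\end{equation}

\item if $\ell =\ell _0\le \ell _1\le \dots \le \ell _{d+1}$, then
$A(\ell _i)=A(\ell _{i+1})$ for some $i\in \{ 0,\dots ,d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity \eqref{Eq:Paraboloid} follows from
$k_0\cdot (k-k_0)=p\cdot (k-k_0)$. Let $r=\dim A(\ell )$. If $r=0$, then
$p=0$. Otherwise choose a basis $m_1,\dots ,m_r$ of $A(\ell )-k_0$ such
that each $k_0+m_j$ belongs to \eqref{Eq:Cluster}. Then $|m_j|\le \ell$
and $\big |2p\cdot m_j+|m_j|^2\big |\le 2\ell$. Hence
$|p\cdot m_j|\le 2\ell ^2$.

The product $m_1\wedge \dots \wedge m_r$ is a non-zero element of the
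lattice $\bigwedge ^r\Lambda$, so its norm is bounded from below. The
basis $m_j^*$ of $A(\ell )-k_0$ dual to $m_j$ therefore satisfies
$|m_j^*|\lesssim \ell ^{r-1}$. Since $p=\sum (p\cdot m_j)m_j^*$, we
obtain (1).

For (2), note that $d+2$ nested affine subspaces of $\R ^d$ cannot all be
different.
\end{proof}

We also need a standard minimum modulus estimate. Its proof is given in
the appendix.

\begin{lemma}\label{Lemma:Min}
Let $g$ be holomorphic near $|\zeta |\le 4$, with $|g|\le e^H$ on this
disc and $|g(0)|\ge 1$. Then $g$ has at most $4H$ zeros in $|\zeta |<3$.
If $|\zeta |\le 2$ and $\zeta$ has distance at least $\eta \in (0,1/2]$
from these zeros, then $|g(\zeta )|\ge \eta ^{20H}$.
\end{lemma}

For $s\ge 1$ and large $E$ we fix the parameters
\begin{equation}\label{Eq:Scales}
\begin{gathered}
\kappa _0=(d+1)(d+3)+2,\qquad \kappa =s(\kappa _0+1),\qquad
\delta =E^{-d-2},
\\
\ell _0=\log E,\qquad \ell _{i+1}=\ell _i^\kappa ,\quad i=0,\dots ,d.
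\end{gathered}
\end{equation}
Every $\ell _i$ is a fixed power of $\log E$.

\begin{prop}\label{Prop:Local}
Let $E$ be large enough, depending on $\Lambda$, $b$ and $s$. Let
$k_0\in \Lambda$ satisfy $\big ||k_0|^2-E\big |\le \ell _0$. Then there
are an index $i\in \{ 0,\dots ,d\}$ and a set $Z\subseteq \mathbf C$ with
at most $E$ elements such that the following hold:
\begin{enumerate}
\item if $k\in \Lambda$, $\big ||k|^2-E\big |\le \ell _0$ and
$|k-k_0|\le \ell _{i+1}$, then $|k-k_0|\le \ell _{i+1}/4$;

\item if $Q=\{ k\in \Lambda \, ;\, |k-k_0|\le \ell _{i+1}/2\}$,
$|\lambda -E|\le 4$ and $\dist (\lambda ,Z)\ge \delta$, then
$$
\nm {L_Q(\lambda )^{-1}}\le \exp (\ell _i^{\kappa _0}).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose $i$ with $A(\ell _i)=A(\ell _{i+1})$. Put $\rho =C_0\ell _i^{d+1}$
and $G=4\rho ^2$. For large $E$ we have
$$
2(b+2)^2\le G\le E\qquad \text{and}\qquad 10G\le \ell _{i+1}.
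$$
Suppose that $k\in \Lambda$, $|k-k_0|\le \ell _{i+1}$ and
$\big ||k|^2-E\big |\le 6G$. Then $k\in A(\ell _{i+1})=A(\ell _i)$. By
\eqref{Eq:Paraboloid} we get $|k|^2\ge E-\ell _0-\rho ^2$ and
$|k-k_0+p|^2\le 26\rho ^2$. Hence
\begin{equation}\label{Eq:Confined}
|k|^2\ge E-G/2\qquad \text{and}\qquad |k-k_0|\le 7\rho .
\end{equation}
This proves (1), because $7\rho \le \ell _{i+1}/4$.

The first inequality in \eqref{Eq:Confined} gives a spectral gap below
the cluster. Indeed, with $\lambda _0=E-G$, it shows that
$\big ||k|^2-\lambda _0\big |\ge G/2\ge b+1$ for every $k\in Q$.
Therefore
\begin{equation}\label{Eq:Base}
\nm {L_Q(\lambda _0)^{-1}}\le 1.
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of all
$e^{2\pi int+ik\cdot x}$ with
$$
k\in Q\qquad \text{and}\qquad |2\pi in+|k|^2-\lambda _0|\le 5G.
$$
Let $\Pi '$ be the complementary projection within the functions with
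frequency set in $Q$. The indices above satisfy $|n|\le G$ and, by
\eqref{Eq:Confined}, $|k-k_0|\le 7\rho$. They include $(0,k_0)$. So the
rank $N$ of $\Pi$ satisfies $1\le N\lesssim \rho ^{d+2}$.

Let $|\lambda -\lambda _0|\le 4G$. On the range of $\Pi '$, the
eigenvalues of $L_0-\lambda$ have modulus at least $G$. Hence
$\Pi 'L_Q(\lambda )\Pi '$ has an inverse $R(\lambda )$ there, with norm
at most $1$. The Schur complement
$$
M(\lambda )=\Pi L_Q(\lambda )\Pi -\Pi V\Pi 'R(\lambda )\Pi 'V\Pi
$$
is an $N\times N$ matrix. It is holomorphic near this disc, and its norm
is at most $9G+b+b^2\le 10G$. The operator $L_Q(\lambda )$ is invertible
exactly when $M(\lambda )$ is, and then
\begin{equation}\label{Eq:Schur}
\begin{gathered}
M(\lambda )^{-1}=\Pi L_Q(\lambda )^{-1}\Pi ,
\\
\nm {L_Q(\lambda )^{-1}}\le 1+(1+b)^2\nm {M(\lambda )^{-1}}.
\end{gathered}
\end{equation}

Let $g(\zeta )=\det M(\lambda _0+G\zeta )$ and
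$H=N\log (10G)\lesssim \rho ^{d+3}$. Then $|g|\le e^H$ for
$|\zeta |\le 4$, and $|g(0)|\ge 1$ by \eqref{Eq:Base} and
\eqref{Eq:Schur}. Let $Z$ be the set of zeros of $\det M$ in
$|\lambda -\lambda _0|<3G$. By Lemma \ref{Lemma:Min} it has at most
$4H\le E$ elements.

If $\lambda$ is as in (2), then $|\lambda -\lambda _0|\le 2G$. Lemma
\ref{Lemma:Min} with $\eta =\delta /G$ gives
$$
\nm {M(\lambda )^{-1}}\le \frac{\nm {M(\lambda )}^{N-1}}
{|\det M(\lambda )|}\le e^H(G/\delta )^{20H}\le \exp (CH\log E).
$$
Finally $H\log E\lesssim \ell _i^{\kappa _0-1}$, so (2) follows from
\eqref{Eq:Schur} when $E$ is large.
\end{proof}

\section{Floquet expansions for Gevrey potentials}\label{sec3}

In this section we combine the local inverses into a bound for
$L(\lambda )^{-1}$ on vertical lines, and deduce Theorem \ref{Thm:Main}.
We keep the notation \eqref{Eq:B} and \eqref{Eq:Scales}.

\begin{prop}\label{Prop:Global}
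Let $V$ satisfy \eqref{Eq:Gevrey}. For every large $E$ there is a
$\gamma \in [E,E+1]$, with distance at least $\delta$ from every
$\nu _j$, such that
$$
\nm {L(\gamma +iy)^{-1}}\le \exp (3\ell _d^{\kappa _0}),
\qquad -\pi \le y\le \pi .
$$
\end{prop}

\begin{proof}
Let $E$ be so large that $2B+1\le \ell _0$, and put
$$
S=\big \{ k\in \Lambda \, ;\ \big ||k|^2-E\big |\le 2B+1\big \} .
$$
This set has $O(E^{d/2})$ elements. For each $k_0\in S$, fix $i$, $Q$ and
$Z$ as in Proposition \ref{Prop:Local}. The real parts of the elements of
all these sets $Z$, together with the $\nu _j\le E+2$, form a set of
$O(E^{d/2+1})$ numbers. Its $\delta$-neighbourhood has length less than
$1$ for large $E$. We choose $\gamma \in [E,E+1]$ outside this
neighbourhood.

Let $\lambda =\gamma +iy$, let $w$ be in the domain of $L_0$, and put
$F=L(\lambda )w$. For $k\notin S$ we have
$\big ||k|^2-\gamma \big |\ge 2B$. Consequently
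\begin{gather}
2B\nm {w_k}\le \nm F+\sum _mv(m)\nm {w_{k-m}},\qquad k\notin S,
\label{Eq:Regular}
\\
2B\nm {w_{\Lambda \setminus S}}\le \nm F+b\nm w.
\label{Eq:Regular2}
\end{gather}
If $S$ is empty, then \eqref{Eq:Regular2} gives $\nm w\le \nm F$ and we
are done. Otherwise, let $a=\max _{k\in S}\nm {w_k}$. Since $b\le B$,
\eqref{Eq:Regular2} gives
\begin{equation}\label{Eq:FromMax}
\nm w\le 2|S|^{1/2}a+\nm F.
\end{equation}
It remains to estimate $a$.

We first show that $w_k$ decays away from $S$:
\begin{equation}\label{Eq:Decay}
\nm {w_k}\le \omega (k):=\nm F+ae^{-c\dist (k,S)^{1/s}},
\qquad k\in \Lambda .
\end{equation}
The function $r\mapsto r^{1/s}$ is subadditive, so
$\omega (k-m)\le e^{c|m|^{1/s}}\omega (k)$. Hence
$\sum _mv(m)\omega (k-m)\le B\omega (k)$. Let $\eta$ be the supremum of
$\max (0,\nm {w_k}-\omega (k))$, which is finite. On $S$ we have
$\nm {w_k}\le \omega (k)$. For $k\notin S$, \eqref{Eq:Regular} gives
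$$
\nm {w_k}\le \frac {\nm F+B\omega (k)+B\eta}{2B}\le
\omega (k)+\frac \eta 2.
$$
Thus $\eta \le \eta /2$, and \eqref{Eq:Decay} follows.

Now choose $k_0\in S$ with $\nm {w_{k_0}}=a$. Let $i$ and $Q$ belong to
$k_0$, and write $\ell =\ell _{i+1}$. We claim that
\begin{equation}\label{Eq:Far}
|k-k'|+\dist (k',S)\ge \ell /4,\qquad k\in Q,\
k'\in \Lambda \setminus Q.
\end{equation}
Let $k''\in S$ be closest to $k'$. By Proposition \ref{Prop:Local} (1),
either $|k''-k_0|\le \ell /4$ or $|k''-k_0|>\ell$. In the first case
$|k'-k''|\ge \ell /4$, and in the second case $|k-k''|\ge \ell /2$. This
proves \eqref{Eq:Far}.

For $k\in Q$ we have
$$
(L_Q(\lambda )w_Q)_k=F_k+\sum _{k'\notin Q}V_{k-k'}w_{k'}.
$$
By \eqref{Eq:B}, \eqref{Eq:Decay} and \eqref{Eq:Far}, the norm of this
function is at most $2B\nm F+Bae^{-c(\ell /4)^{1/s}}$. Since
$\ell ^{1/s}=\ell _i^{\kappa _0+1}$, Proposition \ref{Prop:Local} (2)
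yields
$$
a\le \nm {w_Q}\le B|Q|^{1/2}\exp (\ell _i^{\kappa _0})
\Big (2\nm F+a\exp \big (-c4^{-1/s}\ell _i^{\kappa _0+1}\big )\Big ).
$$
Here $|Q|\lesssim \ell _i^{\kappa d}$ and $\ell _i\ge \log E$. For large
$E$, the coefficient of $a$ on the right is therefore at most $1/2$, and
we get $a\le \exp (2\ell _d^{\kappa _0})\nm F$. The result now follows
from \eqref{Eq:FromMax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\gamma _n$ be given by Proposition \ref{Prop:Global} with $E=n$. Put
$\beta =\kappa _0\kappa ^d+1$ and $K_n=e^{(\log n)^\beta}$. For large
$n$, Lemma \ref{Lemma:Transfer} gives
\begin{equation}\label{Eq:Circle}
\nm {U(\tau )(I-e^\lambda U)^{-1}}\le K_ne^{-\gamma _n\tau},
\qquad \lambda =\gamma _n+iy,\ |y|\le \pi ,\ 0\le \tau \le 1.
\end{equation}
In particular, $U$ has no eigenvalue of modulus $e^{-\gamma _n}$. By the
Riesz calculus,
$$
U^j(I-P_n)=\frac 1{2\pi}\int _{-\pi}^\pi
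e^{-j\lambda}(I-e^\lambda U)^{-1}\, dy,\qquad j=0,1,\dots .
$$
We apply $U(\tau )$, with $t=j+\tau$, and use \eqref{Eq:Circle}. This
proves (2).

If $U(t)f$ decays superexponentially, then $P_nf=0$ for all $n$, by Lemma
\ref{Lemma:Dual}. Since $K_ne^{-\gamma _nt}\to 0$ for each $t>0$, it
follows from (2) that $U(t)f=0$ for $t>0$. Hence $f=0$. The same applies
to $V^*$, so (1) follows from Lemma \ref{Lemma:Dual}.

To prove (3), let $J_n$ be the rank of $P_n$. By (1), $J_n\to \infty$. By
(2) with $t=1$,
$$
s_{J_n+1}(U)\le K_ne^{-\gamma _n}.
$$
On the range of $P_n$ we have
$(I-e^\lambda U)^{-1}=-\sum _{j\ge 1}e^{-j\lambda}U^{-j}$. Multiplying by
$e^\lambda$ and averaging over $y$, we find from \eqref{Eq:Circle} that
$\nm {U^{-1}f}\le K_ne^{\gamma _n}\nm f$ on this range. Hence
$$
s_{J_n}(U)\ge K_n^{-1}e^{-\gamma _n}.
$$
Lemma \ref{Lemma:Singular} now gives
$$
\nu _{J_n+1}\ge \gamma _n-(\log n)^\beta -C
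\qquad \text{and}\qquad
\nu _{J_n}\le \gamma _n+(\log n)^\beta +C.
$$
For large $j$, choose $n$ with $J_n<j\le J_{n+1}$. Then
$\re \lambda _j\in [n,n+2]$, and the last inequalities show that
$\nu _j=n+O((\log n)^\beta )$. Since $\nu _j\lesssim j^{2/d}$, we have
$\log n\lesssim \log j$, and (3) follows.
\end{proof}

\section{Continuous potentials in dimension three}\label{sec4}

In this section we prove Theorem \ref{Thm:Three}. We no longer look for
whole lines on which $L(\lambda )^{-1}$ is controlled. Instead we obtain
a uniform bound on a set of positive density, using the fact that few
clusters in dimension three contain more than one point.

Until the proof of the theorem, $X$ is a flat torus of dimension three,
$V$ is continuous, and $\int _XV(t,x)\, dx=0$ for all $t$. Let
$$
\Omega _R=\{ \lambda \, ;\ R\le \re \lambda \le 2R,\
\pi /2\le \im \lambda \le \pi \} .
$$

\begin{prop}\label{Prop:Density}
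There is a constant $K$ such that, for all large $R$, we have
$\nm {L(\lambda )^{-1}}\le K$ on a subset of $\Omega _R$ of area at least
$R$.
\end{prop}

The proof needs two lemmas. The first one localises approximate null
vectors in frequency.

\begin{lemma}\label{Lemma:Localise}
There is a function $\ep (\ell )$, tending to $0$ as $\ell \to \infty$,
with the following property. For every $\lambda$, every $\ell \ge 1$ and
every $w\ne 0$ in the domain of $L_0$, there is a set
$Q\subseteq \Lambda$ of diameter at most $\ell$ such that $w_Q\ne 0$ and
$$
\frac {\nm {L(\lambda )w_Q}}{\nm {w_Q}}\le
\frac {\nm {L(\lambda )w}}{\nm w}+\ep (\ell ).
$$
\end{lemma}

\begin{proof}
Fix a basis of $\Lambda$. Let $D$ be the set of lattice points whose
coordinates lie in $\{ 0,\dots ,q-1\}$, where $q$ is the largest integer
for which $D$ has diameter at most $\ell$. Let
$g(y)=\sum _{m\in D}e^{im\cdot y}$ and $T_kw=w_{k+D}$. Then
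$\sum _k\nm {T_kw}^2=|D|\nm w^2$, and
$$
[V,T_k]w(t,x)=\int _X(V(t,x)-V(t,x-y))g(y)w(t,x-y)e^{ik\cdot y}\, dy.
$$
Parseval's identity in $k$ gives
$\sum _k\nm {[V,T_k]w}^2\le \ep (\ell )^2|D|\nm w^2$, where
$$
\ep (\ell )^2=\int _X\sup _{t,x}|V(t,x+y)-V(t,x)|^2\,
\frac{|g(y)|^2}{|D|}\, dy.
$$
This tends to $0$, because $|g|^2/|D|$ is a product of Fej\'er kernels.
Since $T_k$ commutes with $L_0$, we get
$$
\Big (\sum _k\nm {L(\lambda )T_kw}^2\Big )^{1/2}\le
|D|^{1/2}\big (\nm {L(\lambda )w}+\ep (\ell )\nm w\big ).
$$
Hence one of the sets $Q=k+D$ has the required property.
\end{proof}

\begin{lemma}\label{Lemma:Exceptional}
For every $\ell \ge 1$ there is a constant $K(\ell )\ge 1$ such that the
following holds for all large $R$ and all $\lambda \in \Omega _R$ outside
a set of area at most $R/10$. If $k_0\in \Lambda$,
$\big ||k_0|^2-\re \lambda \big |\le \ell$ and
$A=A(\ell ;k_0,\re \lambda )$, then
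$$
\nm {L_{A\cap \Lambda}(\lambda )^{-1}}\le K(\ell ).
$$
\end{lemma}

\begin{proof}
Constants may depend on $\ell$, and we may assume that $|k_0|^2\le 3R$.
The space $A-k_0$ is spanned by lattice vectors of length at most $\ell$,
so it belongs to a fixed finite list. By Lemma \ref{Lemma:Geometry}, the
projection of $k_0$ onto it is bounded.

If $\dim A=0$, then
$L_{A\cap \Lambda}(\lambda )=\partial _t+|k_0|^2-\lambda$, because $V$
has mean zero. Its inverse has norm at most $2/\pi$ for
$\lambda \in \Omega _R$.

If $\dim A\ge 2$, then $k_0$ lies within a bounded distance of one of
finitely many lines. There are $O(R^{1/2})$ such points $k_0$. We remove
all $\lambda$ with $\big ||k_0|^2-\re \lambda \big |\le \ell$ for one of
them. The removed area is $O(R^{1/2})$.

If $\dim A=1$, then $A\cap \Lambda =k_0+\Z m$, where $m$ belongs to a
finite list and $\xi =k_0\cdot m$ lies in a fixed compact interval. Thus
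$k_0$ is within a bounded distance of the plane $m^\perp$, and there are
at most $C_1R$ such pairs $(k_0,m)$. The operator
$L_{A\cap \Lambda}(\lambda )$ is unitarily equivalent to $T_{m,\xi}-z$ on
$L^2(\T ;\ell ^2(\Z ))$, where $z=\lambda -|k_0|^2$ and
$$
(T_{m,\xi}w)_j=(\partial _t+|m|^2j^2+2\xi j)w_j-
\sum _{j'}V_{(j-j')m}w_{j'}.
$$
The number $z$ lies in the rectangle $|\re z|\le \ell$, $|\im z|\le \pi$.

For fixed $m$ and $\xi$, the operator $T_{m,\xi}-z$ is invertible when
$\re z$ is very negative, and the inverse is compact. So $T_{m,\xi}$ has
finitely many eigenvalues in the rectangle. Cover them by open discs of
total area at most $1/(20C_1)$. The resolvent is bounded on the rest of
the rectangle. It stays bounded there for nearby values of $\xi$, because
multiplication by $j$ is relatively bounded with respect to $T_{m,\xi}$.
By compactness, there is a $K(\ell )\ge 1$ such that, for all relevant
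$m$ and $\xi$, we have $\nm {(T_{m,\xi}-z)^{-1}}\le K(\ell )$ outside a
set of area at most $1/(20C_1)$. We remove the corresponding values of
$\lambda$ for each pair $(k_0,m)$. This removes an area of at most
$R/20$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Density}]
We choose new scales $\ell _0\le \dots \le \ell _4$, independent of $R$.
Let $\theta _0=1/2$, and take $\ell _0\ge b+2$ with
$\ep (\ell _0)\le \theta _0$. Given $\ell _i$ and $\theta _i$, put
$K_i=K(\ell _i)$ and $\theta _{i+1}=\min (\theta _i/2,1/(7K_i))$. Then
take $\ell _{i+1}\ge \ell _i$ so large that
$$
\ell _{i+1}\ge 2(1+b)(1+bK_i)\qquad \text{and}\qquad
\ep (\ell _{i+1})\le \theta _{i+1}.
$$
Remove from $\Omega _R$ the exceptional sets of Lemma
\ref{Lemma:Exceptional} for $\ell _0,\dots ,\ell _3$. The remaining area
is at least $(\pi /2-2/5)R\ge R$. Let $\lambda$ be in the remaining set,
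and write $L=L(\lambda )$ and $E=\re \lambda$. We prove that
$\nm {L^{-1}}\le 1/\theta _4$.

Suppose instead that $\nm {Lw}\le \theta _4\nm w$ for some $w\ne 0$. We
apply Lemma \ref{Lemma:Localise} successively with
$\ell _4,\ell _3,\dots ,\ell _0$. This gives non-zero functions
$w^4,\dots ,w^0$ with decreasing frequency sets. The frequency set of
$w^j$ has diameter at most $\ell _j$, and
\begin{equation}\label{Eq:Nested}
\nm {Lw^j}\le 2\theta _j\nm {w^j}.
\end{equation}
The frequency set of $w^0$ contains a point $k_0$ with
$\big ||k_0|^2-E\big |\le \ell _0$, since otherwise
$\nm {Lw^0}\ge (\ell _0-b)\nm {w^0}\ge 2\nm {w^0}$. By Lemma
\ref{Lemma:Geometry}, there is an $i\le 3$ with
$A(\ell _i)=A(\ell _{i+1})=:A$.

Write $w^{i+1}=w'+w''$, where $w'$ contains the frequencies in $A$. Every
frequency $k$ of $w''$ satisfies $|k-k_0|\le \ell _{i+1}$ and
$k\notin A(\ell _{i+1})$. Hence $\big ||k|^2-E\big |>\ell _{i+1}$. This
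and Lemma \ref{Lemma:Exceptional} give
$$
\ell _{i+1}\nm {w''}\le \nm {Lw^{i+1}}+b\nm {w^{i+1}},\qquad
\nm {w'}\le K_i\big (\nm {Lw^{i+1}}+b\nm {w''}\big ).
$$
By the choice of $\ell _{i+1}$,
$$
\nm {w^{i+1}}\le K_i\nm {Lw^{i+1}}+(1+bK_i)\nm {w''}
\le (K_i+\tfrac 12)\nm {Lw^{i+1}}+\tfrac 12\nm {w^{i+1}}.
$$
Thus $\nm {w^{i+1}}\le 3K_i\nm {Lw^{i+1}}$. This contradicts
\eqref{Eq:Nested}, because $6K_i\theta _{i+1}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Three}]
By Lemma \ref{Lemma:Dual}, it suffices to exclude superexponential decay.
A box is reduced to a torus by reflecting $V$ evenly in the faces, and
$u$ oddly or evenly. The case $d<3$ is reduced to $d=3$ by adding
variables on which nothing depends. Subtracting the spatial mean from $V$
multiplies the solutions by a function of $t$ with at most exponential
growth and decay. We may therefore use Proposition \ref{Prop:Density}.

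Suppose that $\nm f=1$ and that $U(t)f$ decays superexponentially. Then
$\Phi (z)=\sum _{j\ge 0}z^jU^jf$ is entire, and $(I-zU)\Phi (z)=f$. The
set $\Omega _R$ has distance at least $\pi /2$ from the spectrum of
$L_0$. By Lemma \ref{Lemma:Transfer}, there is a $K'\ge 1$ such that the
subharmonic, $2\pi i$-periodic function
$$
\Psi (\lambda )=\log ^+(\nm {\Phi (e^\lambda )}/K')
$$
vanishes on a subset of $\Omega _R$ of area at least $R$, for all large
$R$. Let $M(\gamma )$ be the maximum of $\Psi$ on the line
$\re \lambda =\gamma$. By the maximum principle for $\Phi$, the function
$M$ is non-decreasing.

We first show that $M$ grows at most polynomially. By Lemma
\ref{Lemma:Singular}, $U$ is of trace class. For such operators, both
$|\det (I-zU)|$ and $\nm {\det (I-zU)(I-zU)^{-1}}$ are at most
$\prod _j(1+|z|s_j(U))$ (see \cite[Chapters IV and V]{GK}). For
$|z|=e^\gamma$ and $\gamma \ge 1$, the logarithm of this product is
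$O(\gamma ^{5/2})$, by Lemma \ref{Lemma:Singular} and Weyl's law for
$\nu _j$. By Jensen's formula, the mean of $\log |\det (I-zU)|$ over this
circle is non-negative. Hence the mean of $\log ^+\nm {\Phi (z)}$ is
$O(\gamma ^{5/2})$. The sub-mean value inequality on discs of radius one
then gives $M(\gamma )\lesssim \gamma ^{5/2}$.

Let $R$ be a large integer. Call an integer $n\in [R,2R)$ \emph{good} if
$\Psi$ vanishes on a subset of $[n,n+1]+i[\pi /2,\pi ]$ of area at least
$1/4$. At least $R/3$ integers are good. If $n$ is good and $|y|\le \pi$,
then the disc of radius $7$ around $n+iy$ contains this subset. The
sub-mean value inequality gives
$$
M(n)\le (1-\theta )M(n+7),\qquad \theta =1/(196\pi ).
$$
At least $R/21$ good integers lie in one residue class modulo $7$.
Consequently
$$
M(R)\le (1-\theta )^{R/21}M(2R+7),
$$
and the right-hand side tends to $0$ as $R\to \infty$. So $M=0$, and
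$\Phi$ is bounded. By Liouville's theorem $Uf=0$, which contradicts Lemma
\ref{Lemma:Singular}.
\end{proof}

\section{An example without periodicity in time}\label{sec5}

In this section we show that Theorem \ref{Thm:Main} (1) depends on the
periodicity of $V$, even when $s=1$. As in \cite{Me}, we switch
repeatedly from one Fourier mode to a higher one. To keep $V$ analytic,
each new mode is introduced with an exponentially small amplitude and is
then amplified by a fixed trigonometric polynomial.

\begin{prop}\label{Prop:Example}
Let $X=(\R /2\pi \Z )^4$. There is a smooth complex potential $V$ on
$[0,\infty )\times X$, holomorphic in $x$ and uniformly bounded for
$\max _j|\im x_j|<1$, such that $\partial _tu=\Delta u+Vu$ has a non-zero
solution with
$$
\nm {u(t)}\lesssim e^{-ct^{5/3}},\qquad t\ge 0,
$$
for some $c>0$.
\end{prop}

\begin{proof}
Write $x=(y,z)\in \R \times \R ^3$, and let
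$$
\fy (y)=e^{-iy-i\sin 2y},\qquad \psi (y)=e^{-iy+\cos 2y},\qquad
W=-\fy ''/\fy .
$$
Differentiation gives $\psi ''/\psi -\fy ''/\fy =4$, that is,
$\psi ''+W\psi =4\psi$.

Let $n_1<n_2<\cdots$ be the positive integers congruent to $1$ or $2$
modulo $4$. By Legendre's three-square theorem, $n_j=|k_j|^2$ for some
$k_j\in \Z ^3$. Fix a smooth function $\chi$ with $0\le \chi \le 1$,
equal to $1$ near $(-\infty ,0]$ and to $0$ near $[1,\infty )$. Step $j$
of the construction leads from a multiple of $\fy (y)e^{ik_j\cdot z}$ to
a multiple of $\fy (y)e^{ik_{j+1}\cdot z}$. It has two parts, which we
describe up to translations in $t$ and constant factors in $u$.

The functions
$$
u_1=e^{-n_jt}\fy (y)e^{ik_j\cdot z}\qquad \text{and}\qquad
u_2=e^{(4-n_{j+1})t}\psi (y)e^{ik_{j+1}\cdot z}
$$
solve the equation with potential $W$. We have $4-n_{j+1}+n_j\ge 1$ and
$|k_{j+1}-k_j|\lesssim j^{1/2}$. Let $\tau =Cj^{1/2}$ with $C$ large.
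Then, throughout the complex strip, $|u_1|\le |u_2|/2$ for $t\ge \tau$
and $|u_2|\le |u_1|/2$ for $t\le -\tau$. In the first part we put
$$
u=\chi (t-\tau )u_1+\chi (-t-\tau )u_2,\qquad |t|\le \tau +1.
$$
We let $V=W$ for $|t|\le \tau$, and $V=(\partial _tu-\Delta u)/u$
otherwise. For $t\ge \tau$ we have $|u|\ge |u_1|$ and
$V-W=\chi '(t-\tau )u_1/u$. The case $t\le -\tau$ is symmetric. Hence $V$
is holomorphic in the strip, and $|V-W|\le \sup |\chi '|$ there. This
part begins with $u=u_1$ and ends with $u=u_2$.

In the second part, $0\le t\le 1$, we put
$u=e^{-n_{j+1}t+ik_{j+1}\cdot z}g(t,y)$, where
$$
g=\exp \big (-iy+\chi (t)(4t+\cos 2y)-i(1-\chi (t))\sin 2y\big ).
$$
Here $V=(\partial _tg-\partial _y^2g)/g$ is a trigonometric polynomial in
$y$ which does not depend on $j$. Near $t=0$ we have $g=e^{4t}\psi$, and
near $t=1$ we have $g=\fy$. In both cases $V=W$, so all parts join
smoothly.

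During step $j$, every frequency $k$ of $u$ satisfies $|k|^2\ge j$. Hence
$\frac d{dt}\log \nm u\le -j+\sup |V|$. The first $j$ steps take a time
comparable to $j^{3/2}$, and the decay estimate follows by integration.
\end{proof}

\appendix

\section{Proof of Lemma \ref{Lemma:Min}}

Let $N$ be the number of zeros of $g$ in $|\zeta |<3$, counted with
multiplicity. Jensen's formula on $|\zeta |\le 4$ gives
$N\log (4/3)\le H$, so $N\le 4H$. Let
$$
\mathcal B(\zeta )=\prod _a\frac {3(\zeta -a)}{9-\overline a\zeta},
$$
where the product is taken over these zeros. The function
$H-\log |g/\mathcal B|$ is harmonic and non-negative in $|\zeta |<3$, and
it is at most $H$ at the origin. By Harnack's inequality it is at most
$5H$ for $|\zeta |\le 2$. At the points $\zeta$ in the statement, each
factor of $\mathcal B$ has modulus at least $\eta /5$. Since
$\eta \le 1/2$, we obtain
$$
|g(\zeta )|\ge e^{-4H}(\eta /5)^{4H}\ge \eta ^{20H}. \qed
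$$

\end{document}
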